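\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}

\title{A Short Proof of the Semistability Criterion for Non-cocompact
Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geoghegan, Guilbault and Mihalik proved that a 1-ended, simply connected,
locally finite CW complex $Y$ has semistable fundamental group at infinity
if, for each compact set, some group $J$ acting on $Y$ is both semistable
and co-semistable at infinity with respect to that set. Their proof rests
on a study of the stabilizers of the components of $Y-J\cdot C$, for $C$
compact. We give a short proof of the full theorem in which that study is
replaced by one application of the Mayer--Vietoris sequence. The argument
also applies to locally compact ANRs, where it removes the need for a
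group containing all the groups $J$.
\end{abstract}

\section{Introduction}

A long-standing question asks whether every finitely presented group has
semistable fundamental group at $\infty$; see \cite{Manual} for a survey.
This paper concerns a criterion for semistability due to Geoghegan,
Guilbault and Mihalik \cite{GGM}. It grew out of work on infinite cyclic
actions \cite{W}, \cite{GG}, \cite{Coax}, and Mihalik used it to prove that
ascending HNN extensions of bounded depth are semistable \cite{HNN}.

\medskip
\noindent\textbf{The Problem.} Let an infinite finitely generated group $J$
act by covering transformations, not necessarily cocompactly, on a 1-ended
simply connected complex $Y$. Semistability of $J$ in $Y$ is a condition on
rays in the Cayley graph of $J$. Co-semistability is a condition on loops
in the components $U$ of $Y-J\cdot C$, where $C$ is compact. The criterion,
Theorem \ref{MT} below, says that together they make $Y$ semistable at
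$\infty$. The difficulty is that a loop in $Y$ may enter and leave the sets
$U$ many times, so that neither hypothesis applies to it.

The only earlier proof we know is the original one, which takes four
sections and twenty lemmas \cite[\S\S5--8]{GGM}. After modifying the cell
structure, it shows that the stabilizer of each relevant $U$ is infinite
and finitely generated. It then matches the ends of the stabilizer with
certain ends of $U$, and builds homotopies, with uniform bounds, between
rays in $U$ and rays in a Cayley graph of the stabilizer.

\medskip
\noindent\textbf{The approach taken here.} We thicken $J\cdot C$ to a
connected subcomplex $N$ on which $J$ acts cocompactly, and work in the
overlaps $N\cap U$. Since $H_1(Y)=0$, each overlap is connected. A ray in
$N\cap U$ is at once inside $U$ and close to the Cayley graph of $J$, so
there are no longer two families of rays to compare. Stabilizers, their
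ends and the uniform bounds drop out, and the cell structure is left as it
is. The two hypotheses are then used one after the other, once each.

Several ideas are retained from \cite{GGM}. One is to cut a loop into parts
near to and away from $J\cdot C$. The choice of one compact set for each of
finitely many separable pairs, in our Lemma \ref{co}, is the device of
\cite[Lemma 8.4]{GGM}, and a path is then closed up to a loop as in
\cite[Lemmas 8.3 and 8.5]{GGM}. Our Lemma \ref{ss} is a variant of
\cite[Lemma 8.6]{GGM}. In Lemma \ref{overlap}, unboundedness is proved as
in \cite[Lemma 5.3]{GGM}, and connectedness is the classical unicoherence
of simply connected spaces. No result of \cite{GGM} is assumed.

\medskip
\noindent\textbf{An example.} A useful picture is \cite[Example 2]{GGM},
where the fundamental group of a punctured torus acts on $\mathbb H^2$. The
sets $U$ are open horoballs, $N$ is the complement of a family of smaller
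horoballs, and $N\cap U$ is the strip between two horocycles. A compact set
cuts only finitely many of these strips.

\medskip
\noindent\textbf{Outline of the paper.} Definitions and the statement are
in \S\ref{defs} and \S\ref{statement}, and \S\ref{plan} gives the plan. The
proof occupies \S\ref{comps} and \S\ref{proof}. The extension to ANRs in
\S\ref{ANR} is not needed for the main theorem.

\section{The definition of semistability}\label{defs}

Let $Y$ be a connected locally finite CW complex. A subset is
\emph{bounded} if it lies in a compact set. The space $Y$ is \emph{1-ended}
if it is not compact and every compact set lies in a compact set with
connected complement.

Fix a proper ray $\omega:[0,\infty)\to Y$. A 1-ended $Y$ has
\emph{semistable fundamental group at $\infty$} if for every non-empty
compact $C_0$ there is a compact $E\supset C_0$ with the following
property.

\begin{itemize}
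\item[(S)] Let $\alpha$ be a loop in $Y-E$ based at $\omega(t)$, where
$\omega([t,\infty))\subset Y-E$. For every compact $F$, the loop $\alpha$
can be homotoped in $Y-C_0$, with its base point moving along $\omega$, to
a loop in $Y-F$.
\end{itemize}

This is the Mittag-Leffler condition on the fundamental groups of
complements of compact sets. It holds if and only if all proper rays in $Y$
are properly homotopic; see \cite{M83} or \cite[Chapter 16]{G}. We will
verify (S) directly.

Once $C_0$ is fixed, $\gamma\simeq\gamma'$ means that the paths $\gamma$
and $\gamma'$ are homotopic \emph{in $Y-C_0$, relative to their end
points}. Products of paths are read from left to right.

\section{The Main Theorem and its hypotheses}\label{statement}

\begin{theorem}[Main Theorem; {\cite[Theorem 3.1]{GGM}}]\label{MT}
Let $Y$ be a locally finite CW complex that is 1-ended and simply
connected. Suppose that for every non-empty compact $C_0\subset Y$, some
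infinite finitely generated group $J$ acts on $Y$ by cell preserving
covering transformations and is both semistable and co-semistable at
$\infty$ in $Y$ with respect to $C_0$. Then the fundamental group at
$\infty$ of $Y$ is semistable.
\end{theorem}

The group $J$, and the cell structure it preserves, may depend on $C_0$.
We now recall the definitions of \cite[\S3]{GGM}, where it is a standing
assumption that $J$ is infinite.

Let $\Lambda$ be the Cayley graph of $J$ for a finite generating set $J^0$,
and let $\ast$ be a vertex of $Y$. Let $z:(\Lambda,1)\to(Y,\ast)$ be a
$J$-equivariant map sending edges to edge paths. A subset of $Y$, or a ray,
is \emph{$J$-bounded} if it lies in $J\cdot D$ for some compact $D$, and is
\emph{$J$-unbounded} otherwise.

\begin{itemize}
\item[(a)] $J$ is \emph{semistable at $\infty$ in $Y$ with respect to
$C_0$} if, for some choice of $J^0$ and $z$, there is a compact
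$C'\supset C_0$ with the following property. Let $r$ and $s$ be proper edge
path rays in $\Lambda$ with the same initial vertex, such that $z(r)$ and
$z(s)$ miss $C'$. Then for every compact $D$ there are initial segments
$\rho$ of $z(r)$ and $\sigma$ of $z(s)$, and a path $\delta$ in $Y-D$, with
$\sigma\simeq\rho\delta$.

\item[(b)] $J$ is \emph{co-semistable at $\infty$ in $Y$ with respect to
$C_0$} if there is a finite subcomplex $C\supset C_0$ with the following
property. Let $U$ be a $J$-unbounded component of $Y-J\cdot C$, let $r$ be
a $J$-bounded proper ray in $U$, and let $\alpha$ be a loop in $U$ based at
$r(0)$. Then for every compact $D$ there are an initial segment $\rho$ of
$r$ and a loop $\beta$ in $Y-D$ with $\alpha\simeq\rho\beta\rho^{-1}$.
\end{itemize}

The action of $J$ is proper. Indeed, a finite subcomplex that meets one of
its translates shares a vertex with it, and $J$ acts freely on vertices.
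Hence $z$ is a proper map and every $J$-orbit is unbounded.

\section{The plan of the proof}\label{plan}

From now on we fix $C_0$, together with $J$, $z$, $C'$ and $C$ as in (a)
and (b). In \S\ref{comps} we construct the subcomplex $N$. In
\S\ref{proof} we choose compact sets $K\subset E$ and then, given $F$, a
compact set $D$. A loop is moved in two steps, indicated by the sets in
which it lies:
\[
Y-E\ \overset{\text{(b)}}{\rightsquigarrow}\ (N-K)\cup(Y-D)\
\overset{\text{(a)}}{\rightsquigarrow}\ Y-F .
\]
The first step is Lemma \ref{co} and the second is Lemma \ref{ss}.

\section{Overlaps with $J$-unbounded components}\label{comps}

A \emph{cell} will mean an open cell. By local finiteness, a compact set
meets the closures of only finitely many cells. We begin with two standard
facts.

\begin{lemma}\label{cells}
Let $X$ be a union of cells of $Y$.
\begin{enumerate}
\item The components of $X$ are path connected unions of cells. Each point
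of an unbounded component is the initial point of a ray in that component
which is proper in $Y$.
\item If $L$ is a subcomplex of $Y$, then each component of $X-L$ that is
not a component of $X$ contains a cell whose closure meets $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two cells of $X$ adjacent if one meets the closure of the other; their
union is then path connected. This defines a locally finite graph. The
cells in one component of the graph have path connected union, and by local
finiteness this union is open and closed in $X$. So the components of the
graph correspond to those of $X$. In an infinite component of the graph,
each vertex begins an infinite simple path (K\"onig's lemma), and following
this path gives a proper ray. In part 2, the given component has a cell $e$
adjacent to a cell of $L$. As $L$ is closed and misses $e$, the closure of
$e$ meets $L$.
\end{proof}

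Let $O$ be the union of the $J$-unbounded components of $Y-J\cdot C$. It is
open and is a union of cells. By Lemma \ref{cells}(2), each component of
$Y-J\cdot C$ has a translate containing one of the finitely many cells
whose closures meet $C$. So these components fall into finitely many
$J$-orbits, and therefore $Y-O$ is $J$-bounded.

Choose a finite connected subcomplex $P$ that contains $\ast$ and $g\ast$
for all $g\in J^0$, and is so large that
$Y-O\subset J\cdot\operatorname{int}P$. Put $N=J\cdot P$. Then $N$ is a
connected, unbounded, $J$-bounded subcomplex, and
\[
Y=\operatorname{int}N\cup O .
\]

\begin{lemma}\label{overlap}
For each component $U$ of $O$, the set $N\cap U$ is connected and
unbounded.
\end{lemma}

\begin{proof}
The interiors of $N$ and $O$ cover $Y$, so there is an exact
Mayer--Vietoris sequence
\[
0=H_1(Y)\longrightarrow H_0(N\cap O)\longrightarrow H_0(N)\oplus H_0(O).
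\]
If $x,y\in N\cap U$, then $[x]-[y]$ vanishes in $H_0(N)$ and in $H_0(O)$,
hence in $H_0(N\cap O)$. So $x$ and $y$ are joined by a path in $N\cap O$,
and this path stays in $U$.

The frontier of $U$ lies in $Y-O\subset\operatorname{int}N$, hence in the
closure of $N\cap U$. If $N\cap U$ were bounded, this frontier would be
compact. That is impossible in a 1-ended space, since both $U$ and
$Y-U\supset J\cdot C$ are unbounded.
\end{proof}

\section{Proof of the main theorem}\label{proof}

The first lemma uses (b) but not (a).

\begin{lemma}\label{co}
For each finite subcomplex $K$ there is a compact $E\supset K$ with the
following property. If $\gamma$ is a path in $O-E$ with end points in $N$,
and $D$ is compact, then $\gamma\simeq\gamma_1\cdots\gamma_m$, where each
$\gamma_i$ lies in $N-K$ or in $Y-D$.
\end{lemma}

\begin{proof}
Call the components of $(N\cap O)-K$ \emph{pieces}. A piece is
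\emph{exceptional} if it is not a component of $N\cap O$. By Lemma
\ref{cells}(2), only finitely many pieces are exceptional. By Lemma
\ref{overlap}, any other piece is unbounded and is the only piece in its
component of $O$.

Say that a compact set $S$ \emph{separates} two pieces if no path in $O-S$
joins them. For each pair of distinct exceptional pieces that is separated
by some compact set, choose one such set. Let $E$ be the union of the
chosen sets, the closures of the bounded pieces, and $K$. This is a finite
union of compact sets.

Now let $\gamma$ and $D$ be given. The initial and terminal points of
$\gamma$ lie in unbounded pieces $B$ and $B'$, both contained in one
component $U$ of $O$. We claim that some path in $U-D$ joins $B$ to $B'$.
If $B=B'$, take a constant path in $B-D$. If $B\ne B'$, both pieces are
exceptional. The path $\gamma$ shows that no subset of $E$ separates them,
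so no compact set does, and the claim follows.

Extend the path just found, by paths in $B$ and in $B'$, to a path
$\gamma'$ with the same end points as $\gamma$. By Lemma \ref{cells}(1)
there is a proper ray $r$ in $B$ starting at $\gamma(0)$. It lies in $N$,
so it is $J$-bounded. Applying (b) to $r$ and the loop
$\gamma(\gamma')^{-1}$ in $U$ gives
\[
\gamma\simeq\rho\,\beta\,\rho^{-1}\gamma',
\]
with $\rho$ in $B$ and $\beta$ in $Y-D$. Since $B\cup B'\subset N-K$, the
right side has the required form.
\end{proof}

The second lemma uses (a) but not (b).

\begin{lemma}\label{ss}
There is a finite subcomplex $K\supset C_0$ with the following property.
For each compact $F$ there is a compact $D\supset F$ such that every path
$\gamma$ in $N-K$ with end points outside $D$ satisfies
$\gamma\simeq\gamma'$ for some path $\gamma'$ in $Y-F$.
\end{lemma}

\begin{proof}
Let $V$ be a bounded, path connected, open set containing $P$. For each of
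the finitely many $g\in J$ with $gV\cap V\ne\emptyset$, fix an edge path
$\lambda_g$ in $\Lambda$ from $1$ to $g$. Let $Q$ be a finite connected
subcomplex containing all these sets $gV$ and paths $z(\lambda_g)$. Since
$\pi_1(Q)$ is finitely generated and $Y$ is simply connected, there is a
compact $R\supset Q$ in which every loop in $Q$ contracts. Let $K$ be a
finite subcomplex containing $C'$ and the finitely many translates of $R$
that meet $C'$.

Let $F$ be given; we may assume $F\supset C'$. Call $j\in J$ \emph{far} if
$jV$ misses $F$ and $j$ begins a proper edge path ray in
$\Lambda-z^{-1}(F)$. All but finitely many $j$ are far, because the action
is proper and $z^{-1}(F)$ is a compact subset of the connected locally
finite graph $\Lambda$. Let $D$ be a compact set containing $F$ and all
$jV$ with $j$ not far.

Given $\gamma$, subdivide it as $\gamma_0\cdots\gamma_n$, with each
$\gamma_i$ in a translate $j_iV$. Since $\gamma$ misses $K$, each $j_iR$
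misses $C'$. So any two paths in $j_iQ$ with the same end points are
related by $\simeq$. Choose paths $\mu_i$ and $\nu_i$ in $j_iV$ from
$j_i\ast$ to the initial and terminal points of $\gamma_i$. For $i\ge1$ the
sets $j_{i-1}V$ and $j_iV$ meet, so we may put $g=j_{i-1}^{-1}j_i$ and
$\tau_i=j_{i-1}\lambda_g$. Comparing paths in $j_iQ$ and in $j_{i-1}Q$
respectively, we get
\[
\gamma_i\simeq\mu_i^{-1}\nu_i
\qquad\text{and}\qquad
\nu_{i-1}\mu_i^{-1}\simeq z(\tau_i).
\]
Hence $\gamma\simeq\mu_0^{-1}z(\tau)\,\nu_n$, where
$\tau=\tau_1\cdots\tau_n$ is an edge path from $j_0$ to $j_n$ and $z(\tau)$
misses $C'$.

The end points of $\gamma$ lie outside $D$, so $j_0$ and $j_n$ are far.
Thus $\mu_0$ and $\nu_n$ miss $F$, and there are proper edge path rays $r$
at $j_0$ and $s$ at $j_n$ such that $z(r)$ and $z(s)$ miss $F$. Apply (a)
to the rays $r$ and $\tau s$ and the compact set $F\cup z(\tau)$. The
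resulting path $\delta$ misses $z(\tau)$, so the initial segment of
$z(\tau s)$ that ends at its terminal point extends beyond $z(\tau)$.
Therefore $z(\tau)\sigma\simeq\rho\delta$ for some initial segments $\rho$
of $z(r)$ and $\sigma$ of $z(s)$. This gives
\[
\gamma\simeq\mu_0^{-1}\rho\,\delta\,\sigma^{-1}\nu_n ,
\]
and the right side lies in $Y-F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Take $K$ from Lemma \ref{ss}, and then $E$ from Lemma \ref{co}. We verify
(S). Given $F$, take $D$ from Lemma \ref{ss}, and enlarge it so that it
contains $E$ and $Y-D$ is connected.

Let $\alpha$ be a loop as in (S). After sliding its base point along
$\omega$, we may assume that it is based outside $D$; it still lies in
$Y-E$. As $N$ is unbounded, some path $\eta$ in $Y-D$ leads from the base
point to $N$. The loop $\alpha'=\eta^{-1}\alpha\eta$ lies in $Y-E$ and is
based in $N-D$.

Since $Y=\operatorname{int}N\cup O$, we can subdivide $\alpha'$ into paths
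in $N$ and paths in $O$. Merge consecutive paths of the second kind, so
that their end points lie in $N$, and apply Lemma \ref{co} to each. This
replaces $\alpha'$ by a product of paths in $N-K$ and paths in $Y-D$. Now
merge consecutive paths in $N-K$, so that their end points lie outside $D$,
and apply Lemma \ref{ss} to each. We obtain $\alpha'\simeq\alpha''$ with
$\alpha''$ in $Y-F$. Then $\alpha\simeq\eta\alpha''\eta^{-1}$, which is a
loop in $Y-F$.
\end{proof}

\section{An extension to absolute neighborhood retracts}\label{ANR}

Let $Y$ now be a locally compact, separable, metrizable ANR. The
definitions above still make sense, with $z$ any equivariant map and $C$
any compact set containing $C_0$. The next theorem was obtained in
\cite[Corollary 9.1]{GGM} under the further assumption that all the groups
$J$ lie in one group of covering transformations.

\begin{theorem}
Let $Y$ be such an ANR, 1-ended and simply connected. Suppose that for
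every non-empty compact $C_0$, some infinite finitely generated group $J$
acts properly on $Y$ by covering transformations and satisfies {\rm(a)} and
{\rm(b)}. Then the fundamental group at $\infty$ of $Y$ is semistable.
\end{theorem}

\begin{proof}
Apart from properness, which is now assumed, cells were used to construct
$O$ and $N$, to define the pieces, and to find $R$. We give a substitute
for the cells and then redo these three steps.

\emph{Tiles.} Exhaust $Y$ by compact sets
$Y_n\subset\operatorname{int}Y_{n+1}$, with $Y_n=\emptyset$ for $n\le0$.
Cover each $Y_n-J\cdot\operatorname{int}Y_{n-1}$ by finitely many bounded,
path connected, open sets that miss $J\cdot Y_{n-2}$. Call these sets and
their translates \emph{tiles}. They form a $J$-invariant locally finite
cover of $Y$. Call two tiles adjacent if they meet. The graph argument of
Lemma \ref{cells} proves part 1 of that lemma for any union $X$ of tiles,
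and proves part 2 in the following form. Let $X_L$ be the union of the
tiles in $X$ that miss a set $L$. Then each component of $X_L$ that is not
a component of $X$ contains a tile adjacent to a tile meeting $L$.

\emph{The sets $O$ and $N$.} Let $O$ be the union of the $J$-unbounded
components of $Y_{J\cdot C}$. Each lies in a $J$-unbounded component of
$Y-J\cdot C$, so (b) applies to it. As before, the components of
$Y_{J\cdot C}$ fall into finitely many orbits, and so $Y-O$ is $J$-bounded.
Hence the tiles not contained in $O$, together with the tiles adjacent to
them, fall into finitely many orbits. Let $P$ be a connected finite union
of tiles that includes a tile from each of these orbits and contains $\ast$
and $g\ast$ for all $g\in J^0$. Put $N=J\cdot P$. The open sets $N$ and $O$
cover $Y$, and the proof of Lemma \ref{overlap} is unchanged. If a tile
$T\subset N$ meets a tile $T'\subset O$, then $T\subset O$ or
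$T'\subset N$. So $N\cap O$ is a union of tiles.

\emph{The pieces.} In Lemma \ref{co}, let $K$ be any compact set, and take
the pieces to be the components of $(N\cap O)_K$. Only finitely many are
exceptional. Add to $E$ the closures of the finitely many tiles that meet
$K$, so that every point of $(N\cap O)-E$ lies in a piece. The rest of that
proof is unchanged.

\emph{The set $R$.} In Lemma \ref{ss}, take $Q$ and $K$ to be compact sets.
An ANR has the homotopy type of a CW complex \cite{Mil}. Let $f:Y\to W$ be
a homotopy equivalence to such a complex, with homotopy inverse $h$. The
set $f(Q)$ lies in a finite connected subcomplex of $W$, all of whose loops
contract in some compact $R'\subset W$. Let $R$ be the union of $h(R')$ and
the track of $Q$ under a homotopy from the identity to $hf$. Then every
loop in $Q$ contracts in $R$.

Both lemmas of \S\ref{proof} therefore hold, and (S) follows from them
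exactly as before.
\end{proof}

\end{document}
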